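\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\oal{${\cal O}(\alpha)$}
\newcommand{\zb}{\bar z}
\newcommand{\nh}{\hat n}
\newcommand{\Li}{\mathrm{Li}_2}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE Multiphoton Radiation in Leptonic $W$-Boson Decays\\[2mm]
at Next-to-Leading Logarithmic Accuracy}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a fully exclusive distribution for $W\to l\nu+n\gamma$ that contains the leading and next-to-leading photonic logarithms of the lepton mass to all orders in $\alpha$. It has the Yennie--Frautschi--Suura form, is non-negative and reproduces the \oal\ result for any $W$ polarization. It rests on an exact factorization of the multiphoton phase space. We also obtain the lepton energy and angular distribution in closed form, and an algorithm for unweighted events.
\end{abstract}

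\section{Introduction}

The $W$-boson mass is now extracted from the momenta of decay leptons with a relative error close to $10^{-4}$~\cite{CMS}. Photons radiated in the decay take away, on average, a few per cent of the lepton energy. They must therefore be described well beyond first order, and in a form to which experimental cuts can be applied. The size of the higher orders is set by
\begin{equation}
L=\ln\frac{M^2}{m^2},
\end{equation}
where $M$ is the $W$ invariant mass and $m$ the lepton mass. We call the terms $\alpha^kL^k$ leading-logarithmic (LL) and the terms $\alpha^kL^{k-1}$ next-to-leading-logarithmic (NLL).

P\l{}aczek and Jadach~\cite{PJ} applied the Yennie--Frautschi--Suura (YFS) exclusive exponentiation~\cite{YFS} to this decay. Their formula sums soft photons to all orders, but its hard residuals stop at \oal, so it is incomplete from $\alpha^2L^2$ on. The YFS treatments in Refs.~\cite{SOPHTY,PHOTONS,KLLS} are also of first order for the $W$, although second-order residuals exist for neutral bosons~\cite{KLLS,CEEX}. The programs PHOTOS~\cite{PHOTOS} and HORACE~\cite{HORACE} iterate LL emissions and correct them at \oal. A collinear term was added to the YFS exponent in Ref.~\cite{JWW}. Most recently, Price~\cite{Price} completed the YFS scheme with all photonic LL terms for initial-state radiation, leaving open both the NLL terms and final-state radiation. The final-state QED showers of Ref.~\cite{BKS} are called NLL, but for fragmentation this means $\alpha^kL^k$, which is our LL.

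NLL terms can be obtained from fragmentation functions~\cite{MN,AM}, at the price of integrating out the collinear photons. They have been built into showers for initial-state QED radiation~\cite{Munehisa} and for massless QCD~\cite{Krk,NSL}. The closest of these works is Ref.~\cite{NSL}, whose final-state shower is restricted to the collinear region. We know of no exclusive description of $W$ decays that is NLL-accurate, even at ${\cal O}(\alpha^2)$.

Here we give such a description to all orders. Our distribution, Eq.~(\ref{master}), has the following properties.
\begin{itemize}
\item[(a)] It is non-negative and covers the whole $n$-photon phase space, with exact kinematics for a massive lepton.
\item[(b)] It obeys the YFS soft-photon factorization exactly, for every $n$.
\item[(c)] It reproduces the \oal\ result, including $W$ spin effects, up to powers of $m/M$.
\item[(d)] It gives the correct photonic LL and NLL terms, at every order, for any smooth observable of the lepton momentum, the neutrino momentum and the photon energy flow.
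\item[(e)] It can be integrated over all photons analytically and generated with equal weights.
\end{itemize}

Several ingredients are borrowed. Each step of our momentum map is a Catani--Seymour map~\cite{CS}. An angular-ordered weight on top of the YFS distribution is the method of Ref.~\cite{Price} at LL. A $z$-dependent correction to the emission strength is used in Ref.~\cite{NSL}. The shift of the Mellin variable in Section~3 is the reciprocity mechanism known from QCD~\cite{DMS,BK,Neill}, see also Ref.~\cite{DKT} for heavy quarks. The two-loop splitting function is taken from Refs.~\cite{CFP,AM}. What is new is the factorization~(\ref{PS}) of the YFS measure, the distribution built on it, and the demonstration that (a)--(e) hold together.

As in Ref.~\cite{PJ}, we treat radiation in the decay stage only. By ``photonic'' we mean that additional fermion pairs and fermion loops on photon lines are excluded, so the coupling is fixed.

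Section~2 sets up the phase space and the first-order input. Section~3 presents the all-order distribution and derives its properties. Analytical tests and distributions follow in Section~4, and Section~5 concludes. Two appendices collect the details of the calculations.

\section{Phase space and first-order input}

We consider
\begin{equation}
W(Q)\longrightarrow l(q)+\nu(q_\nu)+\gamma(k_1)+\ldots+\gamma(k_n)
\end{equation}
in the $W$ rest frame, and write
\begin{equation}
a=\frac{\alpha}{2\pi},\qquad \zb=1-z,\qquad p(z)=\frac{1+z^2}{1-z}.
\end{equation}
The sign $\simeq$ denotes equality up to \emph{power corrections}. These are terms that, at each fixed order in $a$, vanish as a positive power of $m/M$.

\subsection{Multiphoton phase space}

Let $\nh$ be the direction of the final lepton, and $v^\pm=v^0\pm\vec v\cdot\nh$ for any four-vector $v$. We define
\begin{equation}
x=\frac{q^+}{M},\qquad \rho=\frac{q^-}{q^+}=\frac{m^2}{x^2M^2},\qquad
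\xi=\frac M2\,(1,\nh),
\end{equation}
so that $m/M\le x\le1$ and $x\simeq 2q^0/M$. A photon has momentum $k=\omega e$ with $e=(1,\hat k)$. Its direction relative to $\nh$ is given by the azimuth $\phi$ and by $u=\tan^2(\theta/2)=k^-/k^+$. Since $2qk=q^+k^+(u+\rho)$ and $2Qk=Mk^+(1+u)$, the eikonal factor
\begin{equation}
\tilde S(k)=-\frac{\alpha}{4\pi^2}\left(\frac{Q}{kQ}-\frac{q}{kq}\right)^2
\end{equation}
satisfies
\begin{equation}
\omega^2\tilde S\,d\Omega_k=2a\,s(u)\,du\,\frac{d\phi}{2\pi},\qquad
s(u)=\frac{(1-\rho)^2\,u}{(1+u)^2(u+\rho)^2}.
\label{eik}
\end{equation}

The neutrino does not radiate, so it can absorb all the transverse recoil without changing $\tilde S$. We exploit this as follows. Order the photons by angle, $u_1>\ldots>u_n$, and assign to each a number $z_j\in(0,1)$, with $z_1\cdots z_n=x$. Put
\begin{equation}
x_0=1,\qquad x_j=z_1\cdots z_j,\qquad \Delta_j=x_{j-1}-x_j .
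\end{equation}
The vector $r_0=Q-q-(1-x)\xi$ is light-like, with $r_0^+=0$ and $r_0^-=M(1-x\rho)$. Starting from it we define
\begin{equation}
\omega_j=\frac{\Delta_j\;r_{j-1}\!\cdot\xi}{(r_{j-1}+\Delta_j\xi)\cdot e_j},\qquad
r_j=r_{j-1}+\Delta_j\xi-k_j,\qquad q_\nu=r_n .
\label{map}
\end{equation}
Step $j$ is the decay of the time-like vector $X_j=r_{j-1}+\Delta_j\xi$ into the light-like vectors $k_j$ and $r_j$. Summing over the steps gives $q+q_\nu+\sum_jk_j=Q$.

The map is one-to-one outside a set of measure zero. Given the momenta, start from $r_n=q_\nu$ and compute
\begin{equation}
\Delta_j=\frac{r_j\cdot k_j}{(r_j+k_j)\cdot\xi},\qquad r_{j-1}=r_j+k_j-\Delta_j\xi .
\label{inv}
\end{equation}
Each $r_{j-1}$ is light-like with a positive minus component. The last one, $Q-q-\xi\sum_j\Delta_j$, has no transverse part. Its plus component therefore vanishes, which gives $\sum_j\Delta_j=1-x$.

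To find the Jacobian we use $X_j^2=2\Delta_j\,r_{j-1}\cdot\xi$ and
\begin{equation}
\frac{d^3r_j}{r_j^0}\frac{d^3k_j}{k_j^0}=d^4X_j\,\frac{2\omega_j^2}{X_j^2}\,d\Omega_j,\qquad
d^4X_j=(r_{j-1}\cdot\xi)\,d\Delta_j\,\frac{d^3r_{j-1}}{r_{j-1}^0}.
\end{equation}
Each step thus contributes $\omega_j^2\,d\Omega_j\,d\Delta_j/\Delta_j$, and $d\Delta_j/\Delta_j=dz_j/\zb_j$ at fixed $x_{j-1}$. The $r_0$ integral of the four-momentum delta function gives $2\delta(1-x-\sum_j\Delta_j)/[M^2(1-x\rho)]$. Finally, $d^3q/q^0=\frac14xM^2(1-\rho)^2dx\,d\Omega_l$. For
\begin{equation}
d\Phi_n=\frac{d^3q}{q^0}\frac{d^3q_\nu}{q_\nu^0}\prod_{j=1}^n\frac{d^3k_j}{k_j^0}\;
\delta^{(4)}\Big(Q-q-q_\nu-\sum_jk_j\Big)
\end{equation}
we obtain, without approximation,
\begin{equation}
d\Phi_n\prod_{j=1}^n\tilde S(k_j)=J\,dx\,d\Omega_l\;\delta\Big(x-\prod_jz_j\Big)
\prod_{j=1}^n2a\,\frac{dz_j}{\zb_j}\,s(u_j)\,du_j\,\frac{d\phi_j}{2\pi},
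\label{PS}
\end{equation}
where $J=x(1-\rho)^2/[2(1-x\rho)]$. At fixed $x$, the only correlation left between the photons is the single delta function.

\subsection{\oal\ corrections}

We write the Born distribution as $\sigma_0B(\nh)\,d\Omega_l/4\pi$. For any $W$ polarization, $B=B_0+B_1+B_2\ge0$, where $B_\ell$ is a spherical harmonic of degree $\ell$ and $B_0=1$. For $d\bar u\to W^-$ one has $B=\frac34(1+\cos\vartheta)^2$, with $\vartheta$ the angle between the lepton and the quark.

The first-order total cross section is $\sigma_1=\sigma_0(1+\delta_1)$, where $\delta_1$ contains no mass logarithm. Its QED-like part is~\cite{MS,BerKle,PJ}
\begin{equation}
\delta_1^{\rm QED}=a\left(\frac{77}{12}-4\zeta_2\right).
\label{d1}
\end{equation}
The full electroweak value~\cite{DS} can equally be used.

The single-photon distribution~\cite{BerKle} is converted to our variables in Appendix~A. With $z=x$ it reads
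\begin{equation}
d\sigma_{1\gamma}\simeq\sigma_0\frac{d\Omega_l}{4\pi}\;a\,\kappa(z,u;\rho)\,dz\,du\,\frac{d\phi}{2\pi}
\left[(1-\lambda)B(\nh)+\lambda B(R\nh)\right],
\label{one}
\end{equation}
where
\begin{gather}
\kappa=\frac{2s(u)}{\zb}\,w,\qquad
w=\frac12\left[(1+u\zb)(z^2+y^2)+\frac{\rho\,\zb^2}{u}\right],
\label{kappa}\\
y=\frac{1+u\zb^2}{1+u\zb},\qquad \lambda=\frac{y^2}{z^2+y^2},\qquad
\tan^2\frac\chi2=u\zb^2 .
\label{ylam}
\end{gather}
Here $R$ is the rotation by the angle $\chi$ about $\nh\times\hat k$. It tends to the identity both for soft and for collinear photons.

\section{Exclusive exponentiation at NLL accuracy}

\subsection{The master formula}

We let every photon be emitted with the density
\begin{equation}
d\mu=a\,e^{aK(z)}\,\kappa(z,u;\rho)\,dz\,du\,\frac{d\phi}{2\pi},
\label{mu}
\end{equation}
in which $\rho$ always refers to the \emph{final} lepton. The function $K$ is given by
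\begin{equation}
p(z)K(z)=-p(z)\left[2\ln z\ln\zb+2\Li(\zb)+3\ln z\right]-\frac{1+z}{2}\ln^2z+2\ln z+2-3z .
\label{K}
\end{equation}
It is bounded from above and vanishes at $z=1$. The multiphoton distribution is the limit $\epsilon\to0$ of
\begin{equation}
d\sigma=\sigma_1\,{\cal N}\,dx\,\frac{d\Omega_l}{4\pi}\;e^{-\Lambda(\epsilon)}
\sum_{n=0}^\infty\frac1{n!}\prod_{j=1}^n\big[d\mu_j\,\theta(\zb_j-\epsilon)\big]\;
\delta\Big(x-\prod_jz_j\Big)\,A_n ,
\label{master}
\end{equation}
where $\Lambda(\epsilon)=\int d\mu\,\theta(\zb-\epsilon)$. The momenta are obtained by ordering the photons in angle and applying Eq.~(\ref{map}). In the same ordering, the spin factor is
\begin{equation}
A_n=\sum_{\tau_1,\ldots,\tau_n=0,1}\;\prod_{j=1}^n\lambda_j^{\tau_j}(1-\lambda_j)^{1-\tau_j}\;
B\big(R_1^{\tau_1}\cdots R_n^{\tau_n}\nh\big).
\label{An}
\end{equation}
The normalization is
\begin{gather}
{\cal N}=\left[1-2g'(1)\right]e^{-a^2cL},\qquad c=\frac{13}{4}-3\zeta_2+2\zeta_3,
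\label{norm}\\
g(N)=a\int_0^1dz\,e^{aK(z)}\,p(z)\left(z^{N-1}-1\right).
\label{g}
\end{gather}
All the factors are non-negative, and together with Section~2.1 this gives property~(a). The expressions for $K$ and $c$ are derived in Section~3.4.

\subsection{Total cross section and first order}

At fixed $\rho$ the photons in Eq.~(\ref{master}) form a Poisson process. The sum over $n$ of a product $\prod_jf_j$ is therefore $\exp\int d\mu\,(f-1)$. The integral over the photon angle, computed in Appendix~B, is
\begin{equation}
\int_0^\infty du\,\kappa\simeq(L-2+2\ln x)\,p(z)+b(z),\qquad b(z)=2\zb^2-\zb\ln\zb\ge0 .
\label{I}
\end{equation}

The term $2\ln x$ appears because the dead cone widens as the lepton loses energy. It can be handled exactly. Let $f(x;T)$ have the Mellin transform
\begin{equation}
\int_0^1dx\,x^{N-1}f(x;T)=e^{Tg(N)+h(N)}.
\end{equation}
Expand $f(x;T+2\ln x)$ in powers of $\ln x$; the series terminates at each order in $a$. Each $\ln x$ becomes a derivative in $N$, and Lagrange's expansion theorem gives
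\begin{equation}
\int_0^1dx\,x^{N-1}f(x;T+2\ln x)=\sum_{k=0}^\infty\frac{2^k}{k!}\frac{d^k}{dN^k}\left[g^ke^{Tg+h}\right]
=\frac{e^{Tg(N_*)+h(N_*)}}{1-2g'(N_*)},
\label{lag}
\end{equation}
where $N_*$ is the power-series solution of
\begin{equation}
N_*=N+2g(N_*).
\label{Nstar}
\end{equation}

For the total cross section, $A_n$ averages to one over the orientations of the event. We take $T=L-2$, $h=a\int dz\,e^{aK}b\,(z^{N-1}-1)$ and $N=1$. Since $g(1)=h(1)=0$, we have $N_*=1$ and
\begin{equation}
\sigma^{tot}\simeq\sigma_1\,e^{-a^2cL}.
\label{tot}
\end{equation}

Property (c) now follows. At \oal\ the one-photon term of Eq.~(\ref{master}) is Eq.~(\ref{one}). The no-photon term is a multiple of the Born distribution, as is the exact one for $m\to0$ by chirality conservation. The two multiples agree because the total cross sections do.

\subsection{The YFS form}

In the YFS scheme the unresolved photons are those with $\omega<k_s$, so we must convert the cut on $\zb$ into a cut on energy. Consider a soft photon lying, in angle, between the resolved photons $j$ and $j+1$. By Eq.~(\ref{map}), its energy exceeds $k_s$ when
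\begin{equation}
\zb>\epsilon\,\frac{r_j\cdot e}{x_j\,r_j^-},\qquad \epsilon=\frac{2k_s}{M}.
\end{equation}
In terms of its angles,
\begin{equation}
\frac{r_j\cdot e}{r_j^-}=\frac{1}{1+u}\left|1-\sqrt{u\,r_j^+/r_j^-}\;e^{i(\phi-\phi_{r_j})}\right|^2 .
\end{equation}
The azimuthal average of $\ln|1-ve^{i\phi}|^2$ is $\ln\max(1,v^2)$. Also, $d\mu$ reduces to the eikonal density for $z\to1$. The probability of having no further resolved photon is therefore $\exp[-\Lambda(\epsilon)+V_n]$, with
\begin{equation}
V_n=2a\sum_{j=0}^n\int_{u_{j+1}}^{u_j}du\,s(u)\,
\ln\frac{\max(1,\,u\,r_j^+/r_j^-)}{x_j\,(1+u)},
\label{V}
\end{equation}
where $u_0=\infty$ and $u_{n+1}=0$. Using Eq.~(\ref{PS}) we find, for $k_s\to0$,
\begin{gather}
d\sigma=\sum_{n=0}^\infty\frac{d\Phi_n}{n!}\;e^{Y(Q,q;k_s)}\prod_{j=1}^n\big[\tilde S(k_j)\,\theta(k_j^0-k_s)\big]\;W_n,
\label{yfs}\\
W_n=\frac{\sigma_1{\cal N}}{4\pi J}\;A_n\,e^{V_n-\Lambda-Y}\prod_{j=1}^n e^{aK(z_j)}\,w_j .
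\label{W}
\end{gather}
Here $Y$ is the YFS form factor given in Ref.~\cite{PJ}. The weight $W_n$ takes the place of the truncated sum $\bar\beta_0+\sum_j\bar\beta_1(k_j)/\tilde S(k_j)$ used there. It does not depend on $k_s$, because
\begin{equation}
\frac{dY}{d\ln k_s}=2a\int_0^\infty du\,s(u)=-\frac{d\Lambda}{d\ln\epsilon}.
\end{equation}

Now let $k_i\to0$ in a fixed direction. Equation~(\ref{inv}) gives $z_i\to1$ and $r_{i-1}\to r_i$. Hence $w_i\to1$, $K(z_i)\to0$ and $R_i\to1$, while the two intervals adjacent to $u_i$ in Eq.~(\ref{V}) merge. It follows that
\begin{equation}
W_n\longrightarrow W_{n-1}
\end{equation}
for every $n$ and for arbitrary momenta of the other photons. This is property~(b).

\subsection{Logarithmic accuracy}

We consider observables $O(x,\nh,q_\nu,{\cal E})$ that are smooth functions of their arguments. The symbol ${\cal E}$ stands for finitely many energy flows ${\cal E}_f=\sum_j\omega_jf(\hat k_j)$ with smooth $f$. This class includes the lepton transverse-momentum and transverse-mass distributions, smeared with a fixed resolution, for bare or smoothly dressed leptons. A distribution $D(z)$ acts on an observable by collinear fragmentation:
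\begin{equation}
(D\circ O)(x,\nh,q_\nu,{\cal E}_f)=\int_0^1dz\,D(z)\;
O\Big(zx,\nh,q_\nu,\,{\cal E}_f+\tfrac12\zb xMf(\nh)\Big).
\end{equation}
The result is again in the class, and successive actions compose by the Mellin convolution~$\otimes$.

We rely on two published results. The first is the factorization of mass singularities into the lepton fragmentation function~\cite{MN,AM}. At fixed coupling it states that the true photonic cross section for $O$ is
\begin{equation}
\hat\sigma[O]\simeq\hat H\big[e^{LP}\circ O\big],\qquad P=aP^{(0)}+a^2P^{(1)}+\ldots,
\label{fact}
\end{equation}
where the linear functional $\hat H=\hat H_0+a\hat H_1+\ldots$ does not depend on $m$. It combines the massless cross section at the scale $M$ with the initial condition at the scale $m$. The second is the photonic time-like kernel~\cite{CFP}, as given in Eqs.~(13) and (15) of Ref.~\cite{AM}: $P^{(0)}=[p(z)]_+$ and
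\begin{equation}
\begin{aligned}
P^{(1)}={}&\Big(\frac38-3\zeta_2+6\zeta_3\Big)\delta(\zb)
+p(z)\left[2\ln z\ln\zb-2\ln^2z-2\Li(\zb)\right]\\
&+\frac{1+z}{2}\ln^2z+2z\ln z+2-3z .
\end{aligned}
\label{P1}
\end{equation}

Property (d) is the statement that the cross section $\sigma[O]$ computed from Eq.~(\ref{master}) satisfies
\begin{equation}
\sigma[O]-\hat\sigma[O]\simeq\sum_{k\ge2}a^k\times
\big(\text{a polynomial in $L$ of degree at most $k-2$}\big).
\label{claim}
\end{equation}
We derive it order by order, in three steps.

\paragraph{Factorization.}
We first show that $\sigma[O]$ itself has the form~(\ref{fact}). Real and virtual terms in Eq.~(\ref{master}) are built from the same $d\mu$. The soft singularities therefore cancel under the angular integrals, each of which gives at most one power of $L$.\footnote{A photon at a small angle $\delta$ to $r_{j-1}$ is soft only for $\zb\lesssim\delta^2$. The cancellation then leaves a factor $\ln\delta$, which is integrable because $d\mu$ has no collinear singularity there.} An approximation with a power-suppressed relative error thus produces only a power correction.

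Choose $u_c=e^{-t}$ with $L/3\le t\le L/2$. Call a photon outer if $u>u_c$ and inner otherwise. At small $x$ the distribution grows only as a power of $\ln x$, so the region $x<e^{-L/8}$ is a power correction, both before and after the approximations below. Outside this region $\rho/u_c\le e^{-L/4}$.

For the outer photons we may therefore set $\rho=0$. They come first in the map~(\ref{map}), and they produce a fraction $x_o$, a recoil vector $r_o$, energy flows and a spin factor. The joint distribution of these quantities does not depend on $m$.

For an inner photon, $R_j=1+{\cal O}(\zb_j\sqrt{u_c})$, and Eq.~(\ref{map}) gives $k_j=\Delta_j\xi$ with a relative error of order $(u_cM/r_o^-)^{1/2}$. This error is power-suppressed unless $r_o^-<M\sqrt{u_c}$. Since
\begin{equation}
\frac{r_j^-}{r_{j-1}^-}=\frac{r_{j-1}\cdot e_j}{(r_{j-1}+\Delta_j\xi)\cdot e_j},
\end{equation}
the exception requires an outer photon at a power-suppressed angle to $r_{j-1}$, and is itself a power correction. The inner photons thus leave the neutrino and the spin factor unchanged. They act on $O$ as $D\circ O$, where $D(Z)$ is the distribution of the product $Z$ of their $z_j$.

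Their angular integral is, from Appendix~B,
\begin{equation}
\int_0^{u_c}du\,\kappa\simeq(L-t-1+2\ln x_o+2\ln Z)\,p(z)+\zb .
\end{equation}
With $h_{\rm in}(N)=a\int dz\,e^{aK}\zb\,(z^{N-1}-1)$, Eq.~(\ref{lag}) gives
\begin{equation}
\int_0^1dZ\,Z^{N-1}D(Z)\simeq e^{Lg(N_*)}\;
\frac{\exp\left[(2\ln x_o-t-1)\,g(N_*)+h_{\rm in}(N_*)\right]}{1-2g'(N_*)} .
\end{equation}
The mass now enters only through the first factor and through ${\cal N}$. Hence
\begin{equation}
\sigma[O]\simeq H_t\big[e^{LP'}\circ O\big],\qquad
\int_0^1dz\,z^{N-1}P'(z)=g(N_*)-a^2c,
\label{ours}
\end{equation}
with a functional $H_t$ that depends on $t$ but not on $m$.

To remove $t$, apply Eq.~(\ref{ours}) to $e^{-LP'}\circ O$. At each order this is a polynomial in $L$ with coefficients in our class. The left-hand side does not depend on $t$, so $H_t[O]$ varies by an exponentially small amount over $L/3\le t\le L/2$, for every large $L$. It therefore converges exponentially fast as $t\to\infty$. We may replace $H_t$ in Eq.~(\ref{ours}) by its limit $H=H_0+aH_1+\ldots$

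\paragraph{The kernel.}
Let $\gamma(N)$ be the Mellin transform of $P^{(0)}$. Equations~(\ref{g}) and (\ref{Nstar}) give
\begin{equation}
g(N_*)=a\gamma+a^2\left[\int_0^1dz\,pK\,(z^{N-1}-1)+2\gamma\gamma'\right]+{\cal O}(a^3).
\end{equation}
The term $2\gamma\gamma'=(\gamma^2)'$ is the transform of the integrable function
\begin{equation}
\ln z\;\big(P^{(0)}\otimes P^{(0)}\big)(z)=\ln z\,\big\{p(z)\,[4\ln\zb-2\ln z+3]+(1+z)\ln z-2\zb\big\}.
\end{equation}
Adding it to Eq.~(\ref{K}) reproduces Eq.~(\ref{P1}) for $z<1$. This is the condition that determines $K$. The coefficient of $a^2\delta(\zb)$ in $P'$ is $-c-\int_0^1pK\,dz$. By Eq.~(\ref{Kint}) it equals $\frac38-3\zeta_2+6\zeta_3$, which is the condition that determines $c$. Thus
\begin{equation}
P'=P+{\cal O}(a^3).
\end{equation}

\paragraph{Matching.}
Property (c) holds for every $O$, so $H_0=\hat H_0$ and $H_1=\hat H_1$. Equations~(\ref{fact}) and (\ref{ours}) can then differ only through terms that contain $a^j(H_j-\hat H_j)$ with $j\ge2$, or a factor $L(P'-P)={\cal O}(a^3L)$. Either factor has at least two more powers of $a$ than of $L$. No other factor has more powers of $L$ than of $a$. This establishes Eq.~(\ref{claim}).

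\medskip
The function $K$ represents two photons at comparable small angles only through their net effect on the lepton. We make no NLL claim for observables that resolve such photons individually.

\subsection{Generation of events}

The weight $W_n$ can be used directly with any generator of the YFS phase space. Equation~(\ref{I}) also leads to an algorithm with equal weights.
\begin{enumerate}
\item Generate a Poisson set of values $z$ with intensity $a\,e^{aK}b(z)\,dz$, and let $x$ be their product.
\item Start an auxiliary time $\eta$ at zero. Generate further values with intensity $a\,e^{aK}p(z)\,\theta(\zb-\epsilon)\,dz\,d\eta$, multiplying $x$ by each. Stop when $\eta$ reaches $T(x)=L-2+2\ln x$. Discard the event if a change of $x$, in this step or the previous one, takes $T(x)$ below $\eta$.
\item With $\rho$ given by the final $x$, draw each $u_j$ from $\kappa(z_j,u;\rho)$ and each $\phi_j$ uniformly. Order the photons and apply Eq.~(\ref{map}).
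\item Set $\tau_j=1$ with probability $\lambda_j$, and $\tau_j=0$ otherwise. Rotate the event so that $R_1^{\tau_1}\cdots R_n^{\tau_n}\nh$ points in a direction drawn from $B$, with a uniform azimuth about that direction.
\end{enumerate}
To see that this is correct, note that $\eta-T(x)$ only increases. A set of values with final product $x$ is accepted exactly when all its times lie below $T(x)$ and no other value occurs before $T(x)$. Its probability is that of a Poisson set with intensity $a\,e^{aK}[T(x)\,p+b]\,dz$, as Eqs.~(\ref{master}) and (\ref{I}) require up to power corrections. By Section~3.2 the fraction of accepted events is $1/[1-2g'(1)]$. Since $g'(1)=a(\frac54-2\zeta_2)+{\cal O}(a^2)$, this is $99.5\%$.

\section{Analytical results}

\subsection{General tests}

We first examine the no-photon term at \oal. Equations~(\ref{I}) and (\ref{V}) give, to this order,
\begin{equation}
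-\Lambda\simeq a\left[(L-2)\Big(2\ln\epsilon+\frac32\Big)-\frac{11}{12}\right],\qquad
V_0\simeq-2a(\zeta_2-1).
\end{equation}
Adding $-2g'(1)$ and Eq.~(\ref{d1}), we obtain
\begin{equation}
a\left[2(L-2)\ln\frac{2k_s}{M}+\frac32L+2-2\zeta_2\right].
\end{equation}
This is the virtual plus soft correction quoted in Ref.~\cite{PJ}, including its constant term. The agreement tests the kernel, its integral and the conversion of the soft cut.

Next, Eq.~(\ref{tot}) shows that the mass logarithms cancel to all orders, apart from the factor $e^{-a^2cL}$. This remainder is required by the Kinoshita--Lee--Nauenberg theorem. It is compensated by the interference between identical leptons in $W\to l\nu\,l^+l^-$, which is not a photonic final state. The kernel of that interference is~\cite{AM}
\begin{equation}
P^{\rm int}=p(z)\Big[2\Li(\zb)+\frac32\ln z\Big]-\frac72(1+z)\ln z-7+8z .
\end{equation}
Its integral is $\frac{13}{2}-6\zeta_2+4\zeta_3=2c$. The kernel counts both like-sign leptons, so the corresponding rate is $+a^2cL$, as needed.

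Finally, $W_0$ is the all-order YFS residual $\bar\beta_0$. The sum of the real and virtual infrared functions of Ref.~\cite{PJ} is $Y\simeq a[2(L-2)\ln\epsilon+L/2+1-2\zeta_2]$.\footnote{In the last equation of Ref.~\cite{PJ}, the rational constant of this sum is printed with the opposite sign.} With $\delta_1=\delta_1^{\rm QED}$, Eq.~(\ref{W}) gives
\begin{equation}
\frac{\bar\beta_0}{\bar\beta_0^{(0)}}\simeq\left[1+a+{\cal O}(a^2)\right]
\exp\left\{L\left[a+a^2\Big(\frac38-3\zeta_2+6\zeta_3\Big)+{\cal O}(a^3)\right]\right\}.
\label{beta0}
\end{equation}
The first-order term, $a(L+1)$, is that of Ref.~\cite{PJ}. For $Z\to l^+l^-$ the exponential appears twice and the prefactor is $1-2a$. The second-order logarithms are then
\begin{equation}
\frac{\alpha^2}{\pi^2}\left[\frac{L^2}{2}+L\Big(-\frac{13}{16}-\frac{\pi^2}{4}+3\zeta_3\Big)\right],
\end{equation}
in agreement with the two-loop result in Eq.~(2.22) of Ref.~\cite{KLLS}.

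\subsection{Distributions}

The spin factor can be integrated exactly. In the representation of angular momentum $\ell$, quantized along $\nh$, the average of $R_j$ over $\phi_j$ is a diagonal matrix. Its central element is the Legendre polynomial ${\cal P}_\ell(\cos\chi_j)$. The azimuths are independent, so $A_n$ averages to
\begin{equation}
\sum_{\ell=0}^2B_\ell(\nh)\prod_{j=1}^n\left[1-\lambda_j+\lambda_j{\cal P}_\ell(\cos\chi_j)\right].
\end{equation}
Each term is a product over photons and exponentiates. The distribution of the lepton energy and direction is therefore
\begin{equation}
\frac{d\sigma}{dx\,d\Omega_l}\simeq\frac{\sigma_1{\cal N}}{4\pi}\sum_{\ell=0}^2B_\ell(\nh)
\int_{1-i\infty}^{1+i\infty}\frac{dN}{2\pi i}\,x^{-N}\,
e^{(L-2+2\ln x)\,g(N)+h_\ell(N)},
\label{spec}
\end{equation}
where
\begin{equation}
h_\ell(N)=a\int_0^1dz\,e^{aK}\left[b(z)\,(z^{N-1}-1)+d_\ell(z)\,z^{N-1}\right].
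\end{equation}
The functions $d_\ell=\int du\,\kappa\lambda\,({\cal P}_\ell-1)$, evaluated in Appendix~B, are
\begin{equation}
d_0=0,\qquad d_1=-2\zb(1+\zb)-\frac{2\zb^2}{z}\ln\zb,\qquad
d_2=-\frac{6\zb}{z}-\frac{6\zb^2}{z^2}\ln\zb .
\label{dl}
\end{equation}
Equation~(\ref{spec}) contains the \oal\ result, the soft exponentiation at $x\to1$, and all LL and NLL terms.

Its moments follow from Eq.~(\ref{lag}). After integration over $x$, the normalized angular distribution is $\sum_\ell B_\ell\,e^{h_\ell(1)}$. It is free of mass logarithms, and at first order $h_1(1)=a(\pi^2/3-25/6)$ and $h_2(1)=a(18-2\pi^2)$. The mean energy fraction is
\begin{equation}
\langle x\rangle\simeq\left[1+\frac{77}{18}a+{\cal O}(a^2)\right]
\exp\left\{L\left[-\frac43a+\Big(\frac{8\pi^2}{9}-\frac{142}{27}\Big)a^2+{\cal O}(a^3)\right]\right\}.
\label{mean}
\end{equation}
The $a^2$ term in the exponent is what a strictly LL resummation misses when it is matched multiplicatively to \oal. For $M=80.4$\,GeV it equals $6.3\times10^{-5}$ for muons and $1.1\times10^{-4}$ for electrons. This corresponds to about $2.5$ and $4.5$\,MeV in the mean lepton energy. The effect on a fitted $W$ mass depends on the analysis and is not determined by these numbers.

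\section{Summary and outlook}

We have extended the exclusive exponentiation for leptonic $W$ decays from first order to NLL accuracy at all orders. Assigning the recoil to the neutrino, photon by photon, factorizes the YFS measure exactly. One non-negative emission density then accounts for the soft limit, the dead cone, hard wide-angle emission and two-loop collinear evolution. The result is available as an explicit YFS weight, Eq.~(\ref{W}), as an algorithm for unweighted events, and as the closed formula~(\ref{spec}).

The accuracy was established order by order, taking collinear factorization and the two-loop kernel from the literature. For the observables considered, the first missing photonic terms are $\alpha^2L^0$ and $\alpha^3L$. Obtaining them would require the second-order electroweak calculation of the decay. The algorithm has not been implemented, and Eq.~(\ref{spec}) provides a benchmark for doing so.

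A complete prediction also needs light-fermion pairs, which start at $\alpha^2L^2$~\cite{FS}, and radiation involving the production stage~\cite{JPS}. For $\tau$ leptons, the power corrections kept in the amplitudes of Ref.~\cite{PJ} should be added at fixed order.

\appendix

\section{The single-photon distribution}

For $m=0$, let $\varepsilon$ be the conjugated photon polarization and $\varepsilon_W$ the $W$ polarization. With left-handed spinors, define
\begin{equation}
\begin{aligned}
n_1&=\bar u\,\big(q\cdot\varepsilon+\tfrac12\rlap{/}\varepsilon\,\rlap{/}k\big)\,\rlap{/}\varepsilon_W\,v,\qquad
n_2=\bar u\,\rlap{/}\varepsilon_W\big(q_\nu\cdot\varepsilon+\tfrac12\rlap{/}k\,\rlap{/}\varepsilon\big)\,v,\\
n_3&=\bar u\,\big[(Q\cdot\varepsilon)\,\rlap{/}\varepsilon_W+(k\cdot\varepsilon_W)\,\rlap{/}\varepsilon-(\varepsilon\cdot\varepsilon_W)\,\rlap{/}k\big]\,v .
\end{aligned}
\end{equation}
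The Dirac algebra gives $n_3=n_1+n_2$, and $kQ=kq+kq_\nu$. The sum of the emissions from the lepton and from the $W$ therefore factorizes~\cite{GHL}:
\begin{equation}
\frac{n_1}{kq}-\frac{n_3}{kQ}=\frac{kq_\nu}{kQ}\left(\frac{n_1}{kq}-\frac{n_2}{kq_\nu}\right).
\end{equation}
The bracket is the amplitude for a neutral boson decaying into two unit charges, whose square is well known~\cite{BKJ}. With $z=2q^0/M$ and $y=2q_\nu^0/M$, we get
\begin{equation}
\frac{d\sigma_{1\gamma}}{\sigma_0}=a\left(\frac{1-z}{2-z-y}\right)^2
\frac{z^2B(\nh)+y^2B(-\hat q_\nu)}{(1-z)(1-y)}\;dz\,dy\,\frac{d\phi}{2\pi}\frac{d\Omega_l}{4\pi}.
\end{equation}
For one photon, Eq.~(\ref{map}) gives $k^+=M\zb/(1+u\zb)$, so that
\begin{equation}
1-y=\frac{z\zb u}{1+u\zb},\qquad
\frac{|dy|}{1-y}=\frac{du}{u(1+u\zb)},\qquad
\frac{1-z}{2-z-y}=\frac{1+u\zb}{1+u}.
\end{equation}
The angle $\chi$ between $\nh$ and $-\hat q_\nu$ obeys $zy\cos^2(\chi/2)=z+y-1$, which gives $\tan^2(\chi/2)=u\zb^2$. This is Eq.~(\ref{one}) for $u\gg\rho$.

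For $u\ll1$ the distribution is the Born one times the quasi-collinear splitting function $p(z)-m^2/(kq)$~\cite{CDT}. In our variables this gives
\begin{equation}
\kappa\to\frac{1}{u+\rho}\left[p(z)-\frac{2z}{\zb}\,\frac{\rho}{u+\rho}\right]=\frac{p(z)\,u+\zb\rho}{(u+\rho)^2}.
\label{qc}
\end{equation}
Equation~(\ref{kappa}) has this limit as well. The two regions overlap and cover all angles, so Eq.~(\ref{one}) holds up to power corrections.

\section{Integrals}

To obtain Eq.~(\ref{I}), split the range at $U$, with $\rho\ll U\ll1$. Equation~(\ref{qc}) gives
\begin{equation}
\int_0^Udu\,\kappa=p(z)\Big(\ln\frac U\rho-1\Big)+\zb .
\end{equation}
Above $U$ we set $\rho=0$ and use
\begin{equation}
\frac{(1+u\zb^2)^2}{u(1+u)^2(1+u\zb)}=\frac1u-\frac{1-\zb^2}{1+u}-\frac{z(1+\zb)^2}{(1+u)^2}-\frac{\zb^3}{1+u\zb}.
\end{equation}
The $z^2$ and $y^2$ terms of $\kappa$ then give
\begin{equation}
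\int_U^\infty du\,\kappa=-\frac{z^2}{\zb}\,(\ln U+z)-\frac1{\zb}\left[\ln U+z(1+\zb)^2+\zb^2\ln\zb\right].
\end{equation}
The sum of the two ranges is Eq.~(\ref{I}).

For Eq.~(\ref{dl}), put $v=u\zb^2$. Then ${\cal P}_1-1=-2v/(1+v)$ and ${\cal P}_2-1=-6v/(1+v)^2$. At $\rho=0$ this leads to $d_1=-2\zb(\zb+zI)$ and $d_2=-6\zb I$, where
\begin{equation}
I=\int_0^\infty\frac{du}{(1+u)^2(1+u\zb)}=\frac1z+\frac{\zb\ln\zb}{z^2}.
\end{equation}

The integrals of $pK$ and $P^{\rm int}$ follow from
\begin{equation}
\begin{gathered}
\int_0^1dz\,p\ln z=\frac54-2\zeta_2,\qquad
\int_0^1dz\,p\ln z\ln\zb=2\zeta_3+\frac32\zeta_2-3,\\
\int_0^1dz\,p\,\Li(\zb)=2\zeta_3-\frac32\zeta_2+\frac{13}{8}.
\end{gathered}
\end{equation}
In particular,
\begin{equation}
\int_0^1dz\,pK=6\zeta_2-8\zeta_3-\frac{29}{8}.
\label{Kint}
\end{equation}
For Eq.~(\ref{mean}) we also need $h_0(2)=-\frac{11}{18}a+{\cal O}(a^2)$ and
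\begin{equation}
\gamma(2)=-\frac43,\qquad \gamma'(2)=\frac{85}{36}-2\zeta_2,\qquad
\int_0^1dz\,pK\,(z-1)=\frac{28}{27}.
\end{equation}

\end{document}
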